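\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dimB}{\dim_{\mathrm{B}}}
\newcommand{\dimP}{\dim_{\mathrm{P}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}}

\title{A short proof of the dimension formula for box-like self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Fraser's formula for the packing and box-counting dimensions of a planar box-like self-affine set. By the pigeonhole principle, the pressure is a supremum over families of maps which share one diagonal linear part, and for such a family boxes can be counted directly. No sub- or supermultiplicativity of the modified singular value function is needed. The same proof shows that the rectangular open set condition can be weakened to the ordinary open set condition.
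\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 28A80, secondary: 28A78.
\\ \\
\emph{Key words and phrases}: box dimension, packing dimension, self-affine carpet, homogeneous subsystem, open set condition.
\end{abstract}

\section{Introduction}

An invertible linear map of the plane sends the unit disc to an ellipse, whose semi-axes $\alpha_1 \geq \alpha_2$ are the \emph{singular values} of the map. Falconer \cite{affine} used these numbers to define the affinity dimension of an iterated function system (IFS) of affine contractions. It bounds the upper box dimension of the attractor, and for sufficiently strong contractions it determines the dimension for almost every choice of translations.

The best known exceptions are the carpets of Bedford \cite{bedford} and McMullen \cite{mcmullen}, and their generalisations by Lalley and Gatzouras \cite{lalley}, Bara\'nski \cite{baranski} and Feng and Wang \cite{fengwang}. Their linear parts are diagonal, and their box dimension depends on the projections onto the coordinate axes. Fraser \cite{fraser} admitted reflections and quarter turns as well, and called the resulting sets \emph{box-like}. Under a rectangular open set condition, he showed that their packing and box dimensions solve a pressure equation $P(s)=1$. His theorem has been extended to $L^q$-spectra \cite{fraserlq}, random systems \cite{troscheit} and graph-directed systems \cite{qiuwang}. Morris \cite{morris}, who takes the theorem as given, evaluated the pressure as a spectral radius.

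Most of the work in \cite{fraser} goes into the lower bound. A case analysis shows that a modified singular value function is submultiplicative in one range of exponents and supermultiplicative in another \cite[Lemma 2.1]{fraser}. Two arguments, one for each range, then pass from sums over words of a fixed length to sums over stopping sets \cite[Lemma 5.1]{fraser}. Here we replace both steps by one observation: the words of length $k$ have only polynomially many different linear parts. Almost all of the pressure is therefore carried by words with a common linear part, which one extra letter makes diagonal. The corresponding pieces of the attractor are translates of one another, so the lower bound needs no stopping sets. For the same reason, the shape of the open set is irrelevant.

The idea of passing to a subsystem with a common linear part is not new. It was used for carpets by Ferguson, Jordan and Shmerkin \cite{fjs} and by Fraser and Shmerkin \cite{frasershmerkin}, and to estimate the pressure of diagonal systems in \cite{fraserlq, flmy}. Morris and Shmerkin \cite{morrisshmerkin} use subsystems for more general planar maps. The works closest to ours are those of Kolossv\'ary \cite{kolossvary}, who computes the box dimension of Gatzouras--Lalley and Bara\'nski sponges by the method of types, and of B\'ar\'any and David \cite{baranydavid}, who bound the box dimension of weakly separated carpets from below using nearly homogeneous subsystems. Both concern diagonal maps. Our contribution is to show that the crudest form of the idea, with no entropy estimates and no optimisation over probability vectors, proves all of Fraser's theorem, including the existence of the pressure. Our upper bound is his covering argument, shortened by a sharper estimate for the projections.

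\subsection{Box-like self-affine sets and notation} \label{notation}

Let $\I$ be a finite set with $|\I| \geq 2$. For $i \in \I$ let $S_i(x) = A_i x + v_i$, where $v_i \in \mathbb{R}^2$ and $A_i$ is an invertible $2 \times 2$ matrix, either diagonal or anti-diagonal, whose entries have modulus less than $1$. The non-empty compact set $F$ with $F = \bigcup_{i \in \I} S_i(F)$ is called a \emph{box-like self-affine set}. Conjugating by a dilation and a translation does not change the matrices $A_i$, so we may assume that $F \subseteq [0,1]^2$.

\begin{defn}
The \emph{open set condition} (OSC) holds if some non-empty open set $U$ contains all of its images $S_i(U)$, $i \in \I$, and these images are pairwise disjoint. The \emph{rectangular open set condition} (ROSC) is the special case in which $U$ is a rectangle with sides parallel to the axes.
\end{defn}

For a word $\bi = i_1 \dots i_k \in \I^k$ put $S_\bi = S_{i_1} \circ \dots \circ S_{i_k}$ and $A_\bi = A_{i_1} \cdots A_{i_k}$. Each $z \in F$ has an \emph{address}, meaning an infinite word such that $z \in S_\bi(F)$ for all of its prefixes $\bi$. If $A_\bi$ is anti-diagonal, then so is $A_i$ for some letter $i$, and then $A_i A_\bi$ and $A_\bi A_i$ are diagonal. Thus \emph{adding at most one letter, at either end, makes the matrix of a word diagonal}.

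Let $e_1,e_2$ be the standard basis. For an invertible diagonal or anti-diagonal matrix $A$ write $a_j(A) = |Ae_j|$. The singular values of $A$ are then $\alpha_1(A) = \max_j a_j(A)$ and $\alpha_2(A) = \min_j a_j(A)$. Put $\alpha_{\min} = \min_i \alpha_2(A_i)$ and $\alpha_{\max} = \max_i \alpha_1(A_i)$.

All squares and rectangles will have sides parallel to the axes. For a non-empty bounded subset $E$ of the plane (or line), $N_\delta(E)$ is the least number of closed squares (or intervals) of side $\delta$ which cover $E$. The lower and upper limits of $\log N_\delta(E)/\log(1/\delta)$ as $\delta \to 0$ are the box dimensions $\lbd E$ and $\ubd E$, written $\dimB E$ when they agree. Since $N_\delta(E)$ is monotone in $\delta$, for each $\theta \in (0,1)$ we have
\begin{equation} \label{geometric}
\liminf_{n \to \infty} \tfrac1n \log N_{\theta^n}(E) = \log(1/\theta) \, \lbd E.
\end{equation}
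The only result we quote concerns the packing dimension $\dimP$ \cite[Corollary 3.9]{falconer}: \emph{if $E \subset \mathbb{R}^2$ is compact and $\ubd (E \cap V) = \ubd E$ for every open set $V$ which meets $E$, then $\dimP E = \ubd E$.}

\section{Results}

We state the dimension formula in Section \ref{formula} and the estimate we need for the projections in Section \ref{projections}.

\subsection{The dimension formula} \label{formula}

Let $\pi_1, \pi_2 : \mathbb{R}^2 \to \mathbb{R}$ be the coordinate projections and let $s_j = \dimB \pi_j(F) \in [0,1]$, which exists by Lemma \ref{proj} below. For $t \geq 0$, Fraser's \emph{modified singular value function} is
\[
\psi^t(A) = \alpha_1(A)^{s_j} \, \alpha_2(A)^{t-s_j}, \qquad \text{where $j$ is such that $a_j(A) = \alpha_1(A)$.}
\]
In other words, one uses the projection onto the axis which $A$ contracts least. Whichever axis that is,
\begin{equation} \label{psi}
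\psi^t(A) = a_1(A)^{s_1} \, a_2(A)^{s_2} \, \alpha_2(A)^{t-s_1-s_2}.
\end{equation}
The \emph{pressure} is
\[
P(t) = \lim_{k \to \infty} (\Psi_k^t)^{1/k}, \qquad \text{where} \quad \Psi_k^t = \sum_{\bi \in \I^k} \psi^t(A_\bi).
\]
For $m \geq 1$, call a non-empty set $\J \subseteq \I^m$ a \emph{homogeneous family} of length $m$ with matrix $D$ if $D$ is diagonal and $A_\bi = D$ for all $\bi \in \J$.

\begin{lma}[pressure] \label{pressure}
For every $t \geq 0$ the limit $P(t)$ exists, and
\begin{equation} \label{sup}
P(t) = \sup_{\J} \big( |\J| \, \psi^t(D) \big)^{1/m},
\end{equation}
where $\J$ ranges over all homogeneous families and $m$ and $D$ are the length and matrix of $\J$. The function $P$ is strictly decreasing, and $P(s)=1$ for exactly one $s \geq 0$.
\end{lma}

Lemma \ref{pressure} is proved in Section \ref{pressureproof}. The main result is the following.

\begin{thm} \label{main}
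Let $s$ be the solution of $P(s)=1$ for a box-like self-affine set $F$. Then $\dimP F = \ubd F \leq s$. If the OSC holds, and in particular if the ROSC holds, then $\dimP F = \dimB F = s$.
\end{thm}

The proof is in Section \ref{mainproof}. With the ROSC, this is the main theorem of \cite{fraser}. We do not know of an earlier statement under the OSC.

\subsection{Dimensions of projections} \label{projections}

\begin{lma}[projections] \label{proj}
For $j=1,2$ the box dimension $s_j$ of $\pi_j(F)$ exists. Moreover, with $C = 8\alpha_{\min}^{-2}$,
\[
N_\delta(\pi_j F) \leq C \delta^{-s_j} \qquad \text{for all $\delta \in (0,1]$.}
\]
\end{lma}

This is a standard application of the `implicit' method of McLaughlin \cite{mclaughlin} and Falconer \cite{implicit}, and it requires no separation condition. For completeness we prove it in Section \ref{projproof}.

\section{An example}

The following example, which is not used in the proofs, satisfies the OSC but not the ROSC. Let
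\begin{align*}
S_1(x,y) &= \big(\tfrac{x}{2}, \tfrac{y}{2}\big), & S_2(x,y) &= \big(\tfrac{1+x}{2}, \tfrac{y}{4}\big), \\
S_3(x,y) &= \big(\tfrac{x}{4}, \tfrac{1+y}{2}\big), & S_4(x,y) &= \big(\tfrac{1-x}{2}, \tfrac{1-y}{2}\big),
\end{align*}
and let $U$ be the open triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. Joining the midpoints of its sides cuts $U$ into four open triangles, each containing one of the sets $S_i(U)$. So the OSC holds.

The attractors of $\{S_1,S_2\}$ and $\{S_1,S_3\}$ are $[0,1] \times \{0\}$ and $\{0\} \times [0,1]$. Hence $s_1=s_2=1$. The closure of any rectangle $R$ as in the ROSC would contain both segments, so $R$ would contain $z=(\frac12,\frac12)$. As $S_1(z)=S_4(z)$, the ROSC fails.

For $t \leq 2$, (\ref{psi}) gives $\psi^t = \max\{a_1a_2^{t-1}, a_1^{t-1}a_2\}$. Each of these two expressions has sum $g(t)^k$ over $\I^k$, where $g(t) = \frac52 \cdot 2^{-t} + 2 \cdot 4^{-t}$. Thus $P(t)=g(t)$, and Theorem \ref{main} gives
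\[
\dimP F = \dimB F = \log_2 \frac{5+\sqrt{57}}{4} \approx 1.65.
\]

\section{Proofs of preliminary lemmas}

\subsection{Proof of Lemma \ref{pressure}} \label{pressureproof}

Fix $t \geq 0$ and let $Q$ be the supremum in (\ref{sup}). Replacing $A$ by $A_iA$ multiplies each of $a_1$, $a_2$ and their minimum $\alpha_2$ by a factor in $[\alpha_{\min},1]$. So (\ref{psi}) gives
\begin{equation} \label{letter}
\psi^t(A_iA) \geq \kappa \, \psi^t(A), \qquad \text{where $\kappa = \alpha_{\min}^{t+2}$.}
\end{equation}

Let $\J$ be a homogeneous family of length $m$ with matrix $D$. Every concatenation of $n$ words from $\J$ has matrix $D^n$, and $\psi^t(D^n) = \psi^t(D)^n$ because $D$ is diagonal. With (\ref{letter}), this shows that
\[
\Psi^t_{nm+l} \geq \kappa^m \big(|\J| \, \psi^t(D)\big)^n \qquad \text{for $n \geq 1$ and $0 \leq l < m$.}
\]
Hence $\liminf_k (\Psi_k^t)^{1/k} \geq Q$.

Conversely, divide $\I^k$ into classes of words with the same matrix. Each of the two non-zero entries of such a matrix is a product of $k$ factors taken from the $2|\I|$ non-zero entries of the $A_i$, and is determined by how often each factor occurs. So there are at most $2(k+1)^{4|\I|}$ classes. A class with a diagonal matrix is a homogeneous family, and so contributes at most $Q^k$ to $\Psi_k^t$. Any other class becomes a homogeneous family when one suitable letter is put in front of all its words, and so by (\ref{letter}) contributes at most $\kappa^{-1}Q^{k+1}$. Hence $\limsup_k (\Psi_k^t)^{1/k} \leq Q$. This proves that the limit exists and equals $Q$.

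Finally, for $\bi \in \I^k$ we have $\alpha_{\min}^k \leq \alpha_2(A_\bi) \leq \alpha_{\max}^k$ and $1 \leq \psi^0(A_\bi) \leq \alpha_{\min}^{-k}$. Since $\psi^{t+u} = \alpha_2^u \, \psi^t$, it follows that
\[
2 \leq P(0) < \infty \qquad \text{and} \qquad \alpha_{\min}^u P(t) \leq P(t+u) \leq \alpha_{\max}^u P(t) \quad (t,u \geq 0).
\]
So $P$ is finite and continuous, and decreases strictly from $P(0) \geq 2$ towards $0$. It therefore takes the value $1$ exactly once. \hfill \qed

\subsection{Proof of Lemma \ref{proj}} \label{projproof}

Write $X = \pi_j(F)$ and $c = 1/C$, and fix $\delta \in (0,1]$. We claim that, within distance $\delta/8$ of any $x \in X$, the set $X$ contains a similar copy of itself with ratio at least $c\delta$. Indeed, write $x = \pi_j(z)$ with $z \in F$ and let $\bi$ run through the prefixes of an address of $z$. The interval $\pi_j S_\bi([0,1]^2)$ contains $x$, and each new letter multiplies its length by a factor in $[\alpha_{\min}, \alpha_{\max}]$. Stop when the length is first at most $\delta/8$, and append a letter if necessary to make the matrix diagonal. For the resulting word $\bi$, the set $\pi_j S_\bi(F)$ is the required copy.

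A maximal subset of $X$ with mutual distances greater than $\delta/2$ has at least $N_\delta(X)$ points, since the intervals of length $\delta$ centred at these points cover $X$. The copies of $X$ near these points are more than $\delta/4$ apart. For $\eta \in (0,1]$, an interval of length $c\delta\eta$ meets at most one copy, and at least $N_\eta(X)$ such intervals are needed to cover each copy. Thus $N_{c\delta\eta}(X) \geq N_\delta(X) N_\eta(X)$, and by induction
\[
N_{(c\delta)^n}(X) \geq N_\delta(X)^n \qquad \text{for all $n \geq 1$.}
\]
Writing $d = \lbd X \leq 1$, we deduce from (\ref{geometric}) that $N_\delta(X) \leq (c\delta)^{-d} \leq C\delta^{-d}$. As $\delta$ was arbitrary, this also gives $\ubd X \leq d$. \hfill \qed

\section{Proof of Theorem \ref{main}} \label{mainproof}

An open set which meets $F$ contains some $S_\bi(F)$, and this invertible affine image of $F$ has the same upper box dimension as $F$. So $\dimP F = \ubd F$ by the result quoted in Section \ref{notation}. It remains to bound the box dimensions.
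\\ \\
\textbf{Upper bound (for an arbitrary box-like set)}
\\ \\
Let $t>s$ and $0<\delta \leq \alpha_{\min}$. Along the prefixes $\bi$ of an address, $\alpha_2(A_\bi)$ tends to $0$, and each new letter multiplies it by at least $\alpha_{\min}$. So $F$ is covered by the sets $S_\bi(F)$ for which
\[
\delta \leq \alpha_2(A_\bi) \leq \delta/\alpha_{\min}.
\]
Fix such a word, and write $a_j = a_j(A_\bi)$ and $\alpha_2 = \alpha_2(A_\bi)$. The map $S_\bi$ sends rectangles of width $\delta/a_1$ and height $\delta/a_2$ to squares of side $\delta$. Since $F \subseteq \pi_1F \times \pi_2F$, Lemma \ref{proj} and (\ref{psi}) give
\begin{align*}
N_\delta(S_\bi F) &\leq N_{\delta/a_1}(\pi_1F) \, N_{\delta/a_2}(\pi_2F) \leq C^2 (a_1/\delta)^{s_1} (a_2/\delta)^{s_2} \\
&= C^2 (\alpha_2/\delta)^{s_1+s_2-t} \, \delta^{-t} \, \psi^t(A_\bi) \leq C^2 \alpha_{\min}^{-2} \, \delta^{-t} \, \psi^t(A_\bi).
\end{align*}
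Summing over these words, we obtain $N_\delta(F) \leq C^2 \alpha_{\min}^{-2} \, \delta^{-t} \sum_{k \geq 1} \Psi_k^t$. The series converges because $P(t)<1$. Hence $\ubd F \leq t$ for every $t>s$.
\\ \\
\textbf{Lower bound (under the OSC)}
\\ \\
Put $d = \lbd F$. By Lemma \ref{pressure} it suffices to prove that
\begin{equation} \label{goal}
|\J| \, \psi^d(D) \leq 1
\end{equation}
for every homogeneous family $\J$ with matrix $D$, since then $P(d) \leq 1$ and so $d \geq s$. Write $a = \alpha_1(D)$ and $b = \alpha_2(D)$, and choose $j$ with $a_j(D)=a$. Let $B$ be an open square, of side $r$ say, inside the set $U$ given by the OSC.

For $\bi \in \J^n$ we can write $S_\bi(x) = D^n(x+\tau_\bi)$ with $\tau_\bi \in \mathbb{R}^2$. Distinct words of equal length map $U$ to disjoint sets, so the squares $B+\tau_\bi$ are pairwise disjoint. Let $V$ be a square of side $b^n$. If $V$ meets $S_\bi(F)$, then $\tau_\bi$ lies in the difference set $D^{-n}V - [0,1]^2$, which is a rectangle with sides at most $2$. All the corresponding squares $B+\tau_\bi$ then lie in one square of side $2+r$. Comparing areas, as in Hutchinson's argument for self-similar sets \cite{hutchinson}, we see that $V$ meets $S_\bi(F)$ for at most $M = (2+r)^2/r^2$ words $\bi \in \J^n$.

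Each $S_\bi(F)$ is a subset of $F$ whose image under $\pi_j$ is a similar copy of $\pi_j F$ with ratio $a^n$. Therefore
\[
M \, N_{b^n}(F) \geq \sum_{\bi \in \J^n} N_{b^n}(S_\bi F) \geq |\J|^n \, N_{(b/a)^n}(\pi_j F).
\]
Take logarithms, divide by $n$ and apply (\ref{geometric}) to get
\[
d \log(1/b) \geq \log|\J| + s_j \log(a/b).
\]
(This also holds if $a=b$, as then $N_{(b/a)^n}(\pi_jF)=1$.) Equivalently, $|\J| \, a^{s_j} b^{d-s_j} \leq 1$, which is (\ref{goal}). \hfill \qed

\end{document}
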